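\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{remark}[Theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A telescoping proof of the solid torus formula for elliptic central charges}
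\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aleshkin and Liu expressed the elliptic central charges of a gauged linear sigma model with gauge group $\bC^*$ as contour integrals. We give a short proof of their theorem. The series that defines the central charge gives a $q$-antiderivative of the integrand, so the formula is the residue theorem on one fundamental annulus of the elliptic curve. No limit of contours and no growth assumption is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G=\bC^*$ act on a vector space $V$ with weights of both signs. A gauged linear sigma model (GLSM) built on this action has two phases, whose ambient spaces are the GIT quotients $\cX_\pm$. Aleshkin and Liu~\cite{AL} paired the K-theoretic quasimap $I$-function of a phase with an equivariant elliptic cohomology class. The resulting series in the K\"ahler variable $z$ is called an elliptic central charge. Their main result~\cite[Theorem 4.3]{AL} says that, for a suitable level structure~\cite{RZ}, this series equals an integral over a circle in $G$, the solid torus partition function. Expanding the same integral in the other phase gives wall crossing.

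The proof in~\cite{AL} shrinks the circle to the origin across infinitely many poles, and assumes that the integrand tends to zero there. This is the standard way to treat such integrals; see Slater~\cite{Slater} and~\cite[\S\S4.9--4.10]{GR}. Recent residue computations of this kind appear in~\cite{Mimachi, KLY, Varchenko}. For quotients with a polarization, Okounkov~\cite{Okounkov} proved a related formula geometrically, using nonabelian stable envelopes.

In this paper the circle stays fixed. The integrand factors as $A(s)F(s)$, where $A$ is holomorphic inside the circle and $F(qs)=zF(s)$. The central charge is a finite combination of values of the series $\Psi(s)=\sum_{n\ge0}z^nA(q^ns)$, and this same series telescopes the integrand:
\[
A(s)F(s)=(\Psi F)(s)-(\Psi F)(qs).
\]
So the integral is the sum of the residues of $\Psi F$ in one fundamental annulus. There is one residue for each point of the elliptic cohomology scheme of $\cX_+$, and their sum is the central charge.

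This gives Theorem~\ref{th:main} for arbitrary weights and R-charges. The sequence of contours and the control of the integrand near its essential singularity both disappear. The proof shows that the series always converges for $|z|<1$. It also covers points of convergence with $|z|\ge1$, where the decay assumed in~\cite{AL} fails. Section~\ref{sec:wall}, which is not needed for the theorem, applies the method to other levels and to wall crossing.

Writing an integrand as a difference of two translates is an old device. It yields the Fourier series of the Jacobi elliptic functions~\cite[\S22.6]{WW}, and it is used by Spiridonov~\cite{Spiridonov} and, in the form closest to ours, by Garoufalidis and Kashaev~\cite[Lemma 2.1]{GK}. Our contribution is the observation that here the quasimap series itself supplies the antiderivative. The definitions, and the matching of the level structure with quasiperiodicity in Step~1 of the proof, come from~\cite{AL}. We recall or reprove everything that we use from that paper.

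\subsection{Notations}

\begin{enumerate}
\item We fix $q$ with $0<|q|<1$ and a logarithm of $q$. We put $\phi(x)=\prod_{j\ge0}(1-q^jx)$ and $\theta(x)=\phi(x)\phi(q/x)$. The zeros of $\theta$ are simple and form the set $q^{\bZ}$, and $\theta(qx)=\theta(1/x)=-\theta(x)/x$.
\item For $\beta\in\bQ$ we write $\beta=\lfloor\beta\rfloor+\{\beta\}$ with $\lfloor\beta\rfloor\in\bZ$ and $0\le\{\beta\}<1$.
\item $\Res_pf$ is the residue of the form $f(s)\,\dd s/s$ at $s=p$. Thus $\Res_pf(\lambda s)=\Res_{\lambda p}f(s)$.
\end{enumerate}

\section{The model and its fixed points}

Let $V=\bigoplus_{i=1}^Na_is^{D_i}=V_+\oplus V_-$. Here $s$ is the coordinate on $G$, the $a_i$ are coordinates on the diagonal torus $T$, and the integers $D_i$ are positive for $i\le N_+$ and negative for $i>N_+$. The superpotential enters only through the R-charges $q_i\in\bQ$. Put
\[
U_i=a_i^{-1}s^{-D_i},\qquad x_i=q^{q_i/2}U_i,\qquad d_i(\beta)=D_i\beta-q_i/2,
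\]
so that $x_i(q^\beta s)=q^{-d_i(\beta)}U_i(s)$, and define
\[
\Gamma_q(s)=\prod_{i\le N}\frac1{\phi(x_i)},\qquad \Theta_+(s)=\prod_{i\le N_+}\theta(x_i).
\]
Central charges are defined by localization, as functions of a generic point $a\in T$. We fix $a$ such that no two of the $N$ functions $\theta(x_i)$ have a common zero.

\subsection{Twisted sectors and Euler pairing}

For $v\in[0,1)$ let $J_v=\{i: d_i(v)\in\bZ\}$. Let $\mathrm{Box}$ be the finite set of $v$ for which $J_v$ contains an index $k\le N_+$. The sector $\cX_v\subset\cX_+$ is the locus where the coordinates outside $J_v$ vanish. A class $\cF\in K_T(\cX_v)$ gives a function on the finite set
\[
S_v=\{\sigma\in\bC^*: U_k(\sigma)=1\text{ for some }k\in J_v,\ k\le N_+\},
\]
and its localized Euler characteristic is
\begin{equation}\label{eq:chi}
\chi(\cX_v,\cF)=\sum_{\sigma\in S_v}\cF(\sigma)\Res_\sigma\frac1{\Lambda_v},\qquad \Lambda_v=\prod_{i\in J_v}(1-U_i).
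\end{equation}

\subsection{Elliptic cohomology}

Let $S\subset\bC^*$ be the set of zeros of $\Theta_+$. They are simple, and $S/q^{\bZ}$ is the fibre of $Ell_T(\cX_+)$ over $a$. The points of $S$ are exactly the points
\begin{equation}\label{eq:points}
p=q^\beta\sigma,\qquad \{\beta\}\in\mathrm{Box},\quad \sigma\in S_{\{\beta\}},
\end{equation}
and $p$ determines $(\beta,\sigma)$. Indeed, $x_k(p)=q^{-d}$ for a unique $k\le N_+$ and a unique $d\in\bZ$, and $\beta$ is the solution of $d_k(\beta)=d$. In particular, the finite set $S_*=\bigsqcup_vq^vS_v$ represents $S/q^{\bZ}$. We regard an elliptic brane $\cE_+\in\Gamma(\cO_{Ell_T(\cX_+)})$ as a function on $S_*$. Its orbifold Chern character is the class $\cE_+(q^vs)$ on each $\cX_v$.

\section{Higgs branch: elliptic central charges}

A degree $\beta$ is effective if $d_k(\beta)\in\bZ_{\ge0}$ for some $k\le N_+$. Let $v=\{\beta\}$. The degree $\beta$ term of the $H$-function of level $V_+^\vee$ is the following class on $\cX_v$:
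\begin{equation}\label{eq:H}
\cH_\beta=z^{\lfloor\beta\rfloor}\,P_z(q^vs)\,L_\beta(s)\,\Lambda_v(s)\,\Gamma_q(q^\beta s).
\end{equation}
The prefactor and the level factor are
\[
P_z(s)=\frac{\theta(z^{-1})}{\theta(s^{-1}z^{-1})},\qquad
L_\beta(s)=\prod_{i\le N_+}\frac{\theta(q^{-d_i(\beta)}U_i)}{\theta(q^{\{-d_i(\beta)\}}U_i)}.
\]
In each factor of $L_\beta$ the two arguments differ by an integer power of $q$, and the denominator depends only on $v$. So $L_\beta$ is a nonzero monomial in $s$, and
\begin{equation}\label{eq:L}
\frac{L_\beta(s)}{L_v(s)}=\frac{\Theta_+(q^\beta s)}{\Theta_+(q^vs)}.
\end{equation}

We recall from~\cite[Section 3]{AL} how~\eqref{eq:H} arises. Write $d=d_i(\beta)$. The $i$-th coordinate of a quasimap contributes the character $U_i(q^{-d}-q^{1-\{d\}})/(1-q)$ to the virtual cotangent space, and so the factor $\phi(q^{1-\{d\}}U_i)/\phi(q^{-d}U_i)$ to the localization formula. If $d\in\bZ$, one also removes a fixed weight ($d\ge0$) or pushes forward from a divisor ($d<0$). Either operation multiplies by $1-U_i$. Hence the $I$-function has the coefficient $\Gamma_q(q^\beta s)\prod_i\phi(q^{\{-d_i(\beta)\}}U_i)$, and multiplication by the Gamma class replaces the last product by $\Lambda_v$. The level inserts the signed determinant of the same characters for $i\le N_+$. This is $L_\beta$ times a factor $-U_i$ for each integral $d$, and the Gamma class of level $V_+^\vee$ removes these factors.

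\begin{definition}[{\cite{AL}}]
The elliptic central charge of $\cE_+$ is the series, ordered by increasing $\beta$,
\[
Z^K(\cE_+,V_+^\vee)=\sum_{\beta\text{ effective}}Z_\beta,\qquad Z_\beta=\chi\bigl(\cX_{\{\beta\}},\ \cH_\beta\cdot\cE_+(q^{\{\beta\}}s)\bigr).
\]
\end{definition}

\begin{remark}
Normalizations vary between the displayed formulas of~\cite{AL}. For the Euler pairing, the Chern character, the power of $z$ and the level factor, we take the versions used in the proof of Theorem 4.3 there. The effective degrees are listed there as $\bigcup_kD_k^{-1}\bZ_{\ge0}$, which is our set when $V_+$ has R-charge zero.
\end{remark}

\section{Solid torus partition function}

We call $z\in\bC^*$ generic if $\theta(z^{-1})\Theta_+(z^{-1})\ne0$. Then $P_z$ is finite and nonzero on $S$. Let $\cU$ be the Poincar\'e bundle, whose sections transform like $\theta(s/z)/\bigl(\theta(s)\theta(1/z)\bigr)$. For fixed $z$, a section of $\cL=\cU\otimes\Theta(V_+)$ is a holomorphic function $\cE_z$ on $\bC^*$ such that
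\begin{equation}\label{eq:F}
F=\cE_z/\Theta_+\quad\text{satisfies}\quad F(qs)=zF(s).
\end{equation}
The poles of $F$ are simple and lie in $S$. Put $c(p)=\Res_pF$, so that $c(qp)=zc(p)$. The section $\cE_z$ interpolates $P_z\cE_+$ if
\begin{equation}\label{eq:interp}
\cE_z(q^v\sigma)/L_v(\sigma)=(P_z\cE_+)(q^v\sigma),\qquad v\in\mathrm{Box},\ \sigma\in S_v.
\end{equation}
The monomial $L_v$ is the trivialization of $\cL$ over the sector $v$, which is needed to compare a section with a function. It is implicit in the proof in~\cite{AL}.

\begin{Lemma}[Interpolation]\label{lem:interp}
For generic $z$, exactly one section of $\cL$ satisfies~\eqref{eq:interp}.
\end{Lemma}

\begin{proof}
Condition~\eqref{eq:interp} prescribes $c(p)$ for $p\in S_*$. A function with these residues that satisfies~\eqref{eq:F} is given by the classical elliptic Lagrange formula (cf.~\cite[\S1.1]{Okounkov}):
\begin{equation}\label{eq:Lagrange}
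F(s)=\theta'(1)\sum_{p\in S_*}c(p)\,\frac{\theta(sp^{-1}z^{-1})}{\theta(sp^{-1})\,\theta(z^{-1})}.
\end{equation}
The difference of two solutions is holomorphic on $\bC^*$. Its Laurent coefficients satisfy $(q^m-z)f_m=0$, so they vanish.
\end{proof}

As in~\cite{AL}, let $\cC_\delta=\{|s|=\delta\}$ be a circle that separates the poles of $\Gamma_q$ coming from $V_+$ from those coming from $V_-$. Equivalently, $|x_i|<1$ on $\cC_\delta$ for all $i$. Write
\[
\tr f=\frac1{2\pi\sqrt{-1}}\oint_{\cC_\delta}f(s)\,\frac{\dd s}s .
\]
The solid torus partition function is $\tr(\Gamma_q\cE_z)$. A small change of $\delta$ does not affect it, so we may assume that $\cC_\delta$ misses $S$.

\begin{Theorem}[Solid torus formula, {\cite[Theorem 4.3]{AL}}]\label{th:main}
Let $\cE_+$ be an elliptic brane, let $z$ be generic, and let $\cE_z$ be the interpolation of $P_z\cE_+$. Whenever the central charge converges,
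\begin{equation}\label{eq:main}
Z^K(\cE_+,V_+^\vee)=\tr(\Gamma_q\cE_z).
\end{equation}
It converges absolutely if $|z|<1$. It is also the asymptotic expansion of the right side as $z\to0$: for every integer $M$,
\begin{equation}\label{eq:asymp}
\tr(\Gamma_q\cE_z)-\sum_{\beta<M}Z_\beta=O\Bigl(|z|^M\max_{S_*}|P_z|\Bigr).
\end{equation}
\end{Theorem}

\begin{proof}
We have $\Gamma_q\cE_z=AF$, where
\[
A=\Gamma_q\Theta_+=\frac{\prod_{i\le N_+}\phi(q/x_i)}{\prod_{i>N_+}\phi(x_i)}=\sum_{m\ge0}A_ms^m .
\]
Every argument of $\phi$ here is a multiple of a positive power of $s$. So $A$ is holomorphic near the closed disc $|s|\le\delta$. It is regular on $S$ because $a$ is generic. Let $\Sigma$ be the finite set of points of $S$ in the annulus $|q|\delta<|s|<\delta$.

\emph{Step 1: the series.} Let $p=q^\beta\sigma$ be as in~\eqref{eq:points} and let $v=\{\beta\}$. By~\eqref{eq:L}, \eqref{eq:F} and~\eqref{eq:interp},
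\[
\cE_z(p)=z^{\lfloor\beta\rfloor}L_\beta(\sigma)\,(P_z\cE_+)(q^v\sigma).
\]
The factor $\Lambda_v$ cancels between~\eqref{eq:chi} and~\eqref{eq:H}. So the contribution of $\sigma$ to $Z_\beta$ is $\cE_z(p)\Res_p\Gamma_q=c(p)A(p)$.

Let $x_k(p)=q^{-d}$ with $k\le N_+$ and $d\in\bZ$. If $d<0$, then $A(p)$ contains the factor $\phi(q^{1+d})=0$. If $d\ge0$, then $\beta$ is effective, and $|p|<\delta$ because $|x_k(p)|\ge1$. Summing over effective degrees is therefore the same as summing over the points $q^np$ with $p\in\Sigma$ and $n\ge0$. Up to the order of its terms,
\begin{equation}\label{eq:series}
Z^K(\cE_+,V_+^\vee)=\sum_{p\in\Sigma}c(p)\sum_{n\ge0}z^nA(q^np).
\end{equation}

\emph{Step 2: the integral.} Put
\[
\Psi(s,z)=\sum_{m\ge0}\frac{A_ms^m}{1-zq^m}.
\]
The denominators tend to $1$, so $\Psi$ is holomorphic for $s$ near the closed disc and $z\notin q^{\bZ_{\le0}}$. Comparing coefficients gives $\Psi(s,z)-z\Psi(qs,z)=A(s)$, that is, $AF=(\Psi F)(s)-(\Psi F)(qs)$. By the residue theorem on the annulus,
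\begin{equation}\label{eq:integral}
\tr(\Gamma_q\cE_z)=\frac1{2\pi\sqrt{-1}}\Bigl(\oint_{\cC_\delta}-\oint_{q\cC_\delta}\Bigr)\Psi F\,\frac{\dd s}s=\sum_{p\in\Sigma}c(p)\,\Psi(p,z).
\end{equation}

\emph{Step 3: comparison.} For $|z|<1$ the geometric series gives $\Psi(s,z)=\sum_{n\ge0}z^nA(q^ns)$, with absolute convergence. So~\eqref{eq:series} and~\eqref{eq:integral} coincide. The contribution of $p$ is $z^{\lfloor\beta\rfloor}c(q^v\sigma)A(p)$, where $A$ is bounded on the disc and $c(q^v\sigma)$ is a constant multiple of $P_z(q^v\sigma)$. This gives~\eqref{eq:asymp}.

Finally, suppose that the series converges at a generic $z$ with $|z|\ge1$. For small $t\ne0$, Step~1 gives
\[
\sum_\beta t^{\lfloor\beta\rfloor}Z_\beta=\sum_{p=q^\beta\sigma\in\Sigma}t^{\lfloor\beta\rfloor}c(p)\,\Psi(p,tz).
\]
The left side has finitely many negative powers of $t$ and converges at $t=1$. The right side is meromorphic in $t$ and regular at $t=1$. So the identity holds for $0<|t|<1$, and Abel's limit theorem extends it to $t=1$. By~\eqref{eq:integral} this is~\eqref{eq:main}.
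\end{proof}

\subsection{Other levels and wall crossing}\label{sec:wall}

A general level is a virtual character $R=\sum_j\epsilon_jb_js^{m_j}q^{e_j}$, where $\epsilon_j,m_j\in\bZ$, $e_j\in\bQ$ and the $b_j$ are characters of $T$. Put
\[
\Theta_R=\prod_j\theta(b_js^{m_j}q^{e_j})^{\epsilon_j},\qquad \deg R=\sum_j\epsilon_jm_j^2 .
\]
The level factor is now the monomial $L_\beta=\Theta_R(q^\beta s)\big/\prod_j\theta(b_js^{m_j}q^{\{m_j\beta+e_j\}})^{\epsilon_j}$. The level $V_+^\vee$ is the case $R=\sum_{i\le N_+}x_i$.

In this subsection, generic $z$ means $z$ outside finitely many $q^{\bZ}$-orbits. Let $\cE_z$ be a section of $\cU\otimes\Theta(R)$. Thus $\cE_z(s)$ is holomorphic in $s\in\bC^*$ and generic $z$, the ratio $\cE_z/\Theta_R$ is multiplied by $z$ under $s\mapsto qs$, and $\cE_{qz}=s\cE_z$. Define a $z$-dependent brane $\cE_+$ by~\eqref{eq:interp}. We keep $F=\cE_z/\Theta_+$. Then Step~1 applies unchanged, and the terms of $Z^K(\cE_+,R)$ are $c(p)A(p)$. The quasiperiodicity of $F$ becomes
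\[
F(qs)=\gamma zs^\kappa F(s),\qquad \kappa=\deg V_+-\deg R,
\]
with a constant $\gamma\ne0$ that depends on $R$.

\begin{Proposition}[Arbitrary level]\label{prop:level}
If $\kappa>0$, or if $\kappa=0$ and $|\gamma z|<1$, then $Z^K(\cE_+,R)$ converges absolutely to $\tr(\Gamma_q\cE_z)$.

For every $\kappa$, it is the asymptotic expansion of $\tr(\Gamma_q\cE_z)$ as $z\to0$ in the following sense. Let $z=q^lz_0$, where $l\to+\infty$ through integers and $z_0$ stays in a compact set of generic points. For every $M$, the trace differs from the sum of the terms with $|p|>|q|^M$ by $O(|z|^M)$.
\end{Proposition}

\begin{proof}
Put $A^{(n)}(s)=(\gamma zs^\kappa)^nq^{\kappa n(n-1)/2}A(q^ns)$, so that $A^{(n)}F=(AF)(q^ns)$. Step~2, with $\sum_{n<m}A^{(n)}$ in place of $\Psi$, gives
\[
\tr(AF)=\sum_{p\in\Sigma}\sum_{n<m}c(p)A^{(n)}(p)+\tr(A^{(m)}F).
\]
Here $c(p)A^{(n)}(p)=c(q^np)A(q^np)$ is the term of the central charge at $q^np$. In the two cases of the first claim, $A^{(n)}$ tends to zero at least geometrically, uniformly on the disc. This proves that claim.

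Replacing $z_0$ by $q^lz_0$ multiplies $F$ by $s^l$. So the term at $p$ is $O(|p|^l)$, and the remainder $\tr(A^{(m)}F)$ is $O(|q^m\delta|^l)$. Choose $m$ with $|q^m\delta|\le|q|^M$. Then the remainder and the finitely many included terms with $|p|\le|q|^M$ are all $O(|z|^M)$.
\end{proof}

\begin{remark}
For $\kappa<0$, convergence does not imply equality, so the extension to all levels in~\cite[Remark 4.4]{AL} needs a restriction. Take $R=V_+^\vee+s$ and $\cE_z=\Theta_+(s)\theta(s/z)/\theta(1/z)$. Then $\cE_+=0$. However, Jacobi's triple product gives
\[
\phi(q)\,\theta(1/z)\tr(\Gamma_q\cE_z)=\sum_{m\ge0}A_m(-z)^mq^{m(m+1)/2}=1+O(z).
\]
\end{remark}

Now let $\cE_+$ and $\cE_z$ be as in Theorem~\ref{th:main}. In~\eqref{eq:Lagrange}, $c(p)$ is a constant multiple of $P_z(p)$, so $z$ enters only through the ratios $\theta(sp^{-1}z^{-1})/\theta(p^{-1}z^{-1})$. Hence $\cE_z$ is meromorphic in $z$ and $\cE_{qz}=s\cE_z$.

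The substitution $(s,z)\mapsto(s^{-1},z^{-1})$ exchanges the two phases and preserves $\Gamma_q$, $\cU$ and $\tr$. The wall crossing brane $\cE_-$ is obtained from $\cE_z$ by~\eqref{eq:interp} in the phase $\cX_-$, at the same level $V_+^\vee$. The substitution also divides $P_z$ by $s$, but this unit cancels between the $H$-function and the brane.

\begin{Corollary}[Wall crossing, cf.~{\cite[Proposition 4.6]{AL}}]\label{cor:wall}
The central charge $Z^K(\cE_+,V_+^\vee)$ continues meromorphically to $z\in\bC^*$, and $Z^K(\cE_-,V_+^\vee)$ is the asymptotic expansion of the continuation as $z\to\infty$. This expansion converges to the continuation for all generic $z$ if $\deg V_->\deg V_+$, and for all large generic $z$ if $\deg V_-=\deg V_+$.
\end{Corollary}

\begin{proof}
By Theorem~\ref{th:main} the continuation is $\tr(\Gamma_q\cE_z)$. Apply Proposition~\ref{prop:level} to $\cX_-$, where $\kappa=\deg V_--\deg V_+$.
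\end{proof}

\section{Example: hypersurfaces in projective space}

For a hypersurface of degree $r$ in $\bP^{N_+-1}$, take $N=N_++1$, with $(D_i,q_i)=(1,0)$ for $i\le N_+$ and $(D_N,q_N)=(-r,2)$. The section
\[
\cE_z=\frac{\theta(za_k^{-1}s^{-1})}{\theta(za_k^{-1})}\prod_{i\le N_+,\ i\ne k}\theta(a_i^{-1}s^{-1})
\]
is the interpolation for a brane supported at the $k$-th fixed point. The poles of $F$ form the single orbit $a_k^{-1}q^{\bZ}$, so~\eqref{eq:integral} consists of one residue. For $|z|<1$ it reads
\[
\tr(\Gamma_q\cE_z)=\frac{\theta(z)}{\phi(q)^2\,\theta(za_k^{-1})}\sum_{n\ge0}z^n\,\frac{\prod_{i\le N_+}\phi(q^{n+1}a_i/a_k)}{\phi(q^{rn+1}a_N^{-1}a_k^{-r})}.
\]
Up to the theta prefactor, this is the geometric phase series of~\cite[Section 5]{AL}. Here $\deg V_+=N_+$ and $\deg V_-=r^2$. For the quintic these degrees are $5$ and $25$. By Corollary~\ref{cor:wall}, its Landau--Ginzburg series of level $V_+^\vee$ converges to the same integral for all generic $z$.

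\end{document}
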